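\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{statement}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\Pio{\Pi^\circ}
\def\ub{\bar u}
\def\SL{\operatorname{SL}}
\def\Gr{\operatorname{Gr}}

\title{Positroid cluster algebras via bridges and unipotent invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13F60. Secondary: 14M15}
\keywords{Cluster algebra, positroid variety, plabic graph, bridge, unipotent invariants.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galashin and Lam that the face labels of a reduced plabic graph define a cluster structure on the corresponding open positroid variety. The proof adds bridges to the graph one at a time and follows their effect on a ring of unipotent invariants. It uses neither categorification nor the twist, and it shows at the same time that the cluster algebra equals its upper cluster algebra.
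\end{abstract}

\maketitle

The Grassmannian is stratified by open positroid varieties $\Pio_{v,w}$, whose theory was developed in \cite{Lus,Pos,BGY,KLS}. Every reduced plabic graph provides a quiver and a collection of Pl\"ucker coordinates on one of these strata. We give a new proof of the following result of Galashin and Lam \cite{GL}, stated precisely as Theorem~\ref{thm:main}.

\begin{statement}
The cluster algebra of a reduced plabic graph, with its faces labeled by Pl\"ucker coordinates, is the coordinate ring of the corresponding open positroid variety.
\end{statement}

Scott \cite{Sco} treated the largest stratum, and Serhiyenko--Sherman-Bennett--Williams \cite{SSBW} treated open Schubert varieties. The general statement was conjectured by Muller and Speyer \cite{MSLA,MStwist}. The proof in \cite{GL} obtains one inclusion from Leclerc's categorification by preprojective algebras \cite{Lec}. It obtains the other from the twist \cite{MStwist}, the upper bounds of \cite{BFZ}, and local acyclicity \cite{Mul,MSLA}. Other routes have appeared since. One constructs cluster structures on all braid varieties \cite{CGGLSS,GLSBS,GLSB} and then compares their seeds with Pl\"ucker seeds \cite{CLSW}. Another uses Grassmannian cluster categories \cite{JRS}.

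The proof below needs none of these results. Its inputs are the Laurent phenomenon, the basic combinatorics of plabic graphs, and the Bruhat decomposition. The point is to realize the coordinate rings of all the strata as rings of invariants inside a single field, the function field of the upper unitriangular group. There, adding a bridge to a graph amounts to giving up invariance under one root subgroup, and the functions attached to the old faces do not change at all. Both inclusions then come out of one induction, whose step is a computation with four minors.

Several ingredients are borrowed. The description of the coordinate ring by invariants is the elementary first step of \cite{Lec}, and we reprove it. Covering a cluster variety by the loci where two adjacent variables are nonzero is Muller's idea \cite{Mul}. The recursion by pairs of bridges follows Muller and Speyer \cite{MSLA}, who applied it to quivers. The closest earlier argument is the deletion--contraction induction of \cite{GLSBS,GLSB}, which applies such a cover to seeds built from Deodhar tori. Our contribution is the observation that, in Leclerc's rings, this kind of induction applies directly to the Pl\"ucker seeds.

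\subsection*{Outline}
Section~\ref{sec:plabic} collects facts about plabic graphs and three formal lemmas about seeds. In Section~\ref{sec:positroid} we state the theorem and translate it into a statement about invariants. The induction is carried out in Section~\ref{sec:induction}.

\medskip
We fix integers $n\geq1$ and $0\leq k\leq n$, and write $[a,b]=\{c\in\Z\mid a\leq c\leq b\}$ and $[b]=[1,b]$.

\section{Plabic graph cluster algebra}\label{sec:plabic}

\subsection{Bounded affine permutations}
Let $W=S_n$, with simple transpositions $s_i$ and Bruhat order $\leq$. Let $W^J$ be the set of $w\in W$ that are increasing on $[k]$ and on $[k+1,n]$, and let $Q^J=\{(v,w)\in W\times W^J\mid v\leq w\}$.

A bijection $f:\Z\to\Z$ is an \emph{affine permutation} if $f(a+n)=f(a)+n$ for all $a$. It is \emph{bounded} if $a\leq f(a)\leq a+n$ for all $a$. For $v\in W$ and $w\in W^J$, define an affine permutation $f=f_{v,w}$ by
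\[
f(v(c))=w(c)\quad (c\in[k]),\qquad f(v(c))=w(c)+n\quad (c\in[k+1,n]).
\]
For $j\in[0,n]$ we have $w^{-1}[j]=[1,\alpha]\cup[k+1,\beta]$ with $0\leq\alpha\leq k\leq\beta\leq n$. By the tableau criterion, $v\leq w$ if and only if
\begin{equation}\label{eq:tableau}
[1,\alpha]\subseteq v^{-1}[j]\subseteq[1,\beta]
\end{equation}
for every $j$. This says that $v(c)\leq w(c)$ for $c\leq k$ and $v(c)\geq w(c)$ for $c>k$. Hence \emph{$v\leq w$ if and only if $f_{v,w}$ is bounded.} As $k$ varies, every bounded affine permutation arises in this way \cite[Section~3]{KLS}.

Let $i\in[n-1]$, and extend $s_i$ periodically to $\Z$. The map $c\mapsto f(v(c))$ is increasing on $[n]$, so
\begin{equation}\label{eq:left}
s_iv<v\quad\Longrightarrow\quad f(i)>f(i+1)\ \text{ and }\ fs_i=f_{s_iv,w}.
\end{equation}
If $w<s_iw\in W^J$, then $w^{-1}(i)\leq k<w^{-1}(i+1)$, and therefore $f^{-1}(i+1)\leq0<f^{-1}(i)$. Thus
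\begin{equation}\label{eq:right}
w<s_iw\in W^J\quad\Longrightarrow\quad f^{-1}(i)>f^{-1}(i+1)\ \text{ and }\ s_if=f_{v,s_iw}.
\end{equation}

\subsection{Face labels and quiver}
A \emph{plabic graph} $G$ is a planar graph in a disk whose interior vertices are colored black or white. Its boundary vertices are numbered $1,\dots,n$ counterclockwise, and each lies on a single edge, its \emph{leg}. The only interior leaves we allow are \emph{lollipops}, those joined to a boundary vertex. All our graphs are \emph{reduced} in the sense of \cite[Section~12]{Pos}. We use the conventions of \cite{GL}, which differ from those of \cite{Pos,FWZ} by a reflection and an exchange of colors.

The \emph{strand} $p_a$ starts at the boundary vertex $a$, and turns maximally right at black vertices and maximally left at white vertices. It returns to $a$ only if there is a lollipop at $a$. Let $f_G$ be the bounded affine permutation such that $p_a$ ends at $f_G(a)$ modulo $n$, where $f_G(a)=a$ for a white lollipop and $f_G(a)=a+n$ for a black one.

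The \emph{label} of a face $F$ is the set of $a$ such that $F$ lies to the right of $p_a$. A white lollipop belongs to no label, and a black lollipop belongs to every label. We write $F$ also for the label. If $f_G=f_{v,w}$, then all labels have size $n-k$, and we call $G$ a \emph{graph for $(v,w)$}. For $j\in[0,n]$, let $F_j$ be the face touching the boundary arc from $j$ to $j+1$, with indices modulo $n$. These \emph{boundary faces} need not be distinct. Their labels are
\begin{equation}\label{eq:necklace}
F_j=\{a\in\Z\mid a\leq j<f_G(a)\}\pmod n.
\end{equation}

Across each edge joining a black and a white vertex, draw an arrow that has the black vertex on its left. Cancel $2$-cycles, freeze the boundary faces, discard arrows between frozen faces, and delete $F_0$. The result is the ice quiver $Q_G$.

We use three standard facts.
\begin{itemize}
\item[(P1)] Every bounded affine permutation is $f_G$ for some reduced $G$. Any two such graphs are connected by square moves, insertions and removals of bivalent vertices, and contractions and expansions of unicolored edges. Here a \emph{square move} switches the colors around a face bounded by four trivalent vertices of alternating colors. See \cite[Theorem~13.4]{Pos} or \cite{FWZ}.
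\item[(P2)] Only square moves affect the quiver and the labels. A square move mutates $Q_G$ at the square face and changes only the label of that face. The exchange relation is a three-term Pl\"ucker relation. See \cite{Sco,FWZ}.
\item[(P3)] A \emph{bridge} is a new edge joining the legs at $i$ and $i+1$, next to the boundary. A \emph{source bridge} is black at $i$ and white at $i+1$, and a \emph{target bridge} has the opposite colors. If $f_G(i)>f_G(i+1)$, adding a source bridge gives a reduced graph with permutation $f_Gs_i$. If $f_G^{-1}(i)>f_G^{-1}(i+1)$, adding a target bridge gives a reduced graph with permutation $s_if_G$. A lollipop at $i$ or $i+1$ serves as the endpoint of the bridge. See \cite[Section~2]{Kar} or \cite[Lemma~8.2]{MStwist}.
\end{itemize}
A bridge cuts off one new boundary face, and we identify the remaining faces with those of $G$. A target bridge exchanges the ends of two strands, so it preserves the labels of the old faces. A source bridge exchanges the starting points of $p_i$ and $p_{i+1}$, so it replaces each old label $F$ by $s_iF$.

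\subsection{Le-diagrams}\label{sec:Le}
The theorem in \cite{GL} is phrased in terms of the Le-diagram $D$ of $(v,w)$, a Young diagram with dots in some of its boxes. Drawing lines east and south from every dot gives a planar graph $G(D)$. Split each dot into two adjacent vertices: a black one carrying its north and east edges, and a white one carrying its south and west edges. Put lollipops at isolated boundary vertices, white on vertical steps and black on horizontal ones. This yields a reduced graph $G$ for $(v,w)$ \cite[Section~20]{Pos}, with the faces and strands of $G(D)$.

Call the faces around a dot $NE,NW,SW,SE$. The east edge, the south edge and the new edge of that dot contribute the arrows $SE\to NE$, $SE\to SW$ and $NW\to SE$. If the north edge is missing then $NW=NE$, and if the west edge is missing then $NW=SW$. After cancellation we obtain the four local rules that define the quiver $Q_D$ of \cite{GL}. Thus $Q_D=Q_G$.

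\subsection{Cluster algebra}
A \emph{seed} $\Sigma$ in a field $K\supseteq\C$ is an ice quiver whose vertices carry algebraically independent elements $x_r\in K$. They need not generate $K$. The \emph{exchange ratio} at a mutable vertex $r$ is $\rho_r=\prod_{j\to r}x_j\big/\prod_{r\to j}x_j$, and mutation at $r$ replaces $x_r$ by
\begin{equation}\label{eq:mutation}
x_r'=(1+\rho_r)\,x_r^{-1}\prod_{r\to j}x_j .
\end{equation}
The \emph{cluster algebra} $\A(\Sigma)$ is the $\C$-algebra generated by all cluster variables and the inverses of the frozen ones. The \emph{upper cluster algebra} $\U(\Sigma)$ is the intersection of the Laurent polynomial rings of all clusters. The Laurent phenomenon \cite{FZ} states that $\A(\Sigma)\subseteq\U(\Sigma)$.

We call $\Sigma$ a \emph{seed for} a subalgebra $R\subseteq K$ if $\A(\Sigma)=\U(\Sigma)=R$. This property is preserved by mutation and transported by isomorphisms of algebras.

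\begin{lemma}\label{lem:add}
Let $\Sigma$ be a seed for $R$.
\begin{itemize}
\item[(i)] If $x$ is transcendental over $R$, then adding $x$ as an isolated frozen vertex gives a seed for $R[x^{\pm1}]$.
\item[(ii)] Let $x,y$ be algebraically independent over $R$. Add $x$ as a frozen vertex and $y$ as a mutable vertex, so that every new arrow joins $y$ to a frozen vertex. The result is a seed for $R[x^{\pm1},y,y']$, where $y'$ is the mutation of $y$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), compare coefficients of powers of $x$. For (ii), put $P=R[x^{\pm1}]$ and $b=yy'\in P$. Mutation at $y$ does not interact with the other mutations. So a cluster of the new seed consists of a cluster of $\Sigma$, the variable $x$, and one of $y,y'$. Hence $\A=P[y,y']$ and $\U=P[y^{\pm1}]\cap P[y'^{\pm1}]$. If $\sum_m a_my^m\in\U$ with $a_m\in P$, then $a_mb^m\in P$ for all $m$. For $m<0$ this gives $a_my^m=(a_mb^m)\,y'^{-m}\in P[y']$. Thus $\U=\A$.
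\end{proof}

The next lemma is a basic case of Fraser's quasi-equivalence of seeds \cite{Fra}.

\begin{lemma}\label{lem:quasi}
Suppose that the frozen variables of two seeds generate the same subgroup $\mathbb P\subseteq K^\times$, that their mutable variables agree up to factors in $\mathbb P$, and that their exchange ratios agree. If one is a seed for $R$, then so is the other.
\end{lemma}
\begin{proof}
The exchange ratios modulo $\mathbb P$ determine the mutable part of the quiver. Under mutation they change by a rule involving only that part \cite[Proposition~3.9]{FZ4}. Together with \eqref{eq:mutation}, this shows that the hypotheses persist when both seeds are mutated at the same vertex. So corresponding clusters agree up to $\mathbb P$, and they give the same $\A$ and $\U$.
\end{proof}

For a variable $y$ of $\Sigma$, let $\Sigma[y^{-1}]$ be the seed obtained by freezing $y$. If $y$ is already frozen, or if $y=1$, this means $\Sigma$ itself.

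\begin{lemma}[cf.\ \cite{Mul}]\label{lem:cover}
Let $R\subseteq K$ be a subalgebra. Let each of $y,z\in R$ be a variable of $\Sigma$ or equal to $1$, and suppose that they generate the unit ideal both in $R$ and in $\A(\Sigma)$. If $\Sigma[y^{-1}]$ is a seed for $R[y^{-1}]$ and $\Sigma[z^{-1}]$ is a seed for $R[z^{-1}]$, then $\Sigma$ is a seed for $R$.
\end{lemma}
\begin{proof}
By definition, $\U(\Sigma)\subseteq\U(\Sigma[y^{-1}])$ and $\A(\Sigma[y^{-1}])\subseteq\A(\Sigma)[y^{-1}]$, and likewise for $z$. Therefore
\[
\U(\Sigma)\subseteq R[y^{-1}]\cap R[z^{-1}]=R\subseteq\A(\Sigma)[y^{-1}]\cap\A(\Sigma)[z^{-1}]=\A(\Sigma),
\]
where both equalities come from the unit ideal hypothesis. The Laurent phenomenon closes the chain.
\end{proof}

\section{Positroid varieties and rings of invariants}\label{sec:positroid}

\subsection{Main result}
Let $B,B_-\subset\SL_n(\C)$ be the upper and lower triangular subgroups, with unipotent radicals $N,N_-$. Let $\dot s_i$ be the identity matrix with the block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ placed in rows and columns $i,i+1$. Define $\dot v$ by multiplying these matrices along a reduced word for $v$. We write $\Delta_{I,I'}$ for the minor with rows $I$ and columns $I'$, and $\Delta_I=\Delta_{I,[k+1,n]}$.

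Taking the span of the last $n-k$ columns maps $\SL_n(\C)/B_-$ to $\Gr(n-k,n)$, where the $\Delta_I$ are the Pl\"ucker coordinates. For $w\in W^J$, this map is an isomorphism from the Schubert cell $B_-\dot wB_-/B_-$ onto its image. For $(v,w)\in Q^J$, the \emph{open positroid variety} $\Pio_{v,w}$ is the image of $(B\dot vB_-\cap B_-\dot wB_-)/B_-$.

\begin{theorem}\label{thm:main}
Let $(v,w)\in Q^J$, and let $G$ be any reduced graph for $(v,w)$. The quiver $Q_G$ and the functions $\Delta_F/\Delta_{F_0}$, for the faces $F\neq F_0$, form a seed for $\C[\Pio_{v,w}]$. In particular, $x_F\mapsto\Delta_F/\Delta_{F_0}$ induces an isomorphism $\A(Q_G)\xrightarrow{\sim}\C[\Pio_{v,w}]$.
\end{theorem}

For the graph of Section~\ref{sec:Le}, the last sentence is \cite[Theorem~3.5]{GL}.

\subsection{Leclerc's ring}
For $v,w\in W$, put
\[
N(v)=N\cap\dot v^{-1}N_-\dot v,\qquad N'(w)=N\cap\dot w^{-1}N\dot w .
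\]
The first group is generated by the root subgroups in positions $a<b$ with $v(a)>v(b)$, and the second by those with $w(a)<w(b)$. Let $S_{v,w}\subseteq\C[N]$ be the ring of polynomials invariant under left multiplication by $N(v)$ and right multiplication by $N'(w)$. Leading principal minors are invariant under $N_-$ on the left and $N$ on the right. So $S_{v,w}$ contains the functions
\[
d_j^{v,w}(g)=\Delta_{[j],[j]}(\dot vg\dot w^{-1})=\pm\Delta_{v^{-1}[j],\,w^{-1}[j]}(g)\qquad(j\in[0,n]),
\]
where $d_0^{v,w}=d_n^{v,w}=1$.

For $I\subseteq[n]$ of size $n-k$, define $\Delta^v_I\in\C[N]$ by $\Delta_I^v(g)=\Delta_I(\dot vg)$. This polynomial is never zero, because $N$ maps onto a dense open subset of $\Gr(n-k,n)$. For any matrix $h$ we have
\begin{equation}\label{eq:sign}
\Delta_{s_iI}(\dot s_ih)=
\begin{cases}
-\Delta_I(h),&\text{if $i\in I$ and $i+1\notin I$,}\\
\phantom{-}\Delta_I(h),&\text{otherwise.}
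\end{cases}
\end{equation}

\begin{lemma}\label{lem:frozen}
Let $G$ be a graph for $(v,w)\in Q^J$. Then $\Delta^v_{F_j}=\pm d_j^{v,w}$ for all $j\in[0,n]$, and $\Delta^v_{F_0}=1$.
\end{lemma}
\begin{proof}
Write $w^{-1}[j]=[1,\alpha]\cup[k+1,\beta]$. By \eqref{eq:necklace}, we have $F_j=vC$, where
\[
C=\bigl(v^{-1}[j]\setminus[1,\alpha]\bigr)\cup[\beta+1,n].
\]
Since $g\in N$ is unitriangular, \eqref{eq:tableau} gives
\[
\Delta_{v^{-1}[j],\,w^{-1}[j]}(g)=\Delta_{v^{-1}[j]\setminus[1,\alpha],\,[k+1,\beta]}(g)=\Delta_C(g)=\pm\Delta_{F_j}(\dot vg).
\]
For $j=0$ we have $F_0=v[k+1,n]$, and the sign follows from \eqref{eq:sign} by induction on the length of $v$. Indeed, if $s_iv>v$ then $v^{-1}(i)<v^{-1}(i+1)$, so $I=v[k+1,n]$ falls under the second case.
\end{proof}

In particular, the $d_j^{v,w}$ are nonzero for $(v,w)\in Q^J$, and we may define
\[
R_{v,w}=S_{v,w}\bigl[1/d_1^{v,w},\dots,1/d_{n-1}^{v,w}\bigr]\subseteq\C(N).
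\]
Its elements are invariant, so $R_{v,w}\cap\C[N]=S_{v,w}$.

\begin{proposition}[{\cite[Section~2]{Lec}}]\label{prop:Lec}
For $(v,w)\in Q^J$, there is an isomorphism $R_{v,w}\xrightarrow{\sim}\C[\Pio_{v,w}]$ that sends $\Delta_I^v$ to $\Delta_I/\Delta_{F_0}$ whenever $\Delta^v_I\in R_{v,w}$.
\end{proposition}
\begin{proof}
The locus in $N$ where all $d_j^{v,w}$ are nonzero is $O=N\cap\dot v^{-1}B_-N\dot w$, and $R_{v,w}$ is the ring of invariant regular functions on $O$. We have $B_-\dot wB_-=B_-(N\cap\dot wN_-\dot w^{-1})\dot w$, and $N$ factors uniquely as $(N\cap\dot wN_-\dot w^{-1})(N\cap\dot wN\dot w^{-1})$. So multiplication is an isomorphism $B_-\dot wB_-\times N'(w)\to B_-N\dot w$. It therefore gives an isomorphism
\[
(N\cap\dot v^{-1}B_-\dot wB_-)\times N'(w)\to O .
\]
The first factor is stable under left multiplication by $N(v)$, and $N(v)\times N'(v)\to N$ is an isomorphism. Hence, with $N_{v,w}=N'(v)\cap\dot v^{-1}B_-\dot wB_-$, multiplication is an isomorphism
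\[
N(v)\times N_{v,w}\times N'(w)\to O .
\]
Thus restriction identifies $R_{v,w}$ with $\C[N_{v,w}]$. Finally, $g\mapsto\dot vgB_-$ identifies $N'(v)$ with the cell $B\dot vB_-/B_-$, and so identifies $N_{v,w}$ with $\Pio_{v,w}$. Since $\Delta^v_{F_0}=1$, the function $\Delta_I/\Delta_{F_0}$ pulls back to $\Delta^v_I$.
\end{proof}

For a graph $G$ for $(v,w)$, let $\Sigma_G$ be the quiver $Q_G$ with the function $\Delta^v_F$ placed at each face $F\neq F_0$. By Proposition~\ref{prop:Lec}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:inv}
For every $(v,w)\in Q^J$ and every reduced graph $G$ for $(v,w)$, $\Sigma_G$ is a seed for $R_{v,w}$.
\end{theorem}

The functions $\Delta^v_I$ satisfy the Pl\"ucker relations, and $\Delta_{F_0}^v=1$. So by (P1) and (P2), it suffices to prove Theorem~\ref{thm:inv} for one graph for each pair $(v,w)$.

\section{Induction on bridges}\label{sec:induction}

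\subsection{Two derivations}\label{sec:der}
Fix $w\in W^J$, $u\in W$ and $i\in[n-1]$ such that
\[
w':=s_iw<w,\qquad \ub:=s_iu>u,\qquad u\leq w'.
\]
Then $w'\in W^J$ and $\ub\leq w$. So $Q^J$ contains $(u,w')$, $(u,w)$ and $(\ub,w)$, and it may or may not contain $(\ub,w')$.

For $j\neq i$, the four pairs have the same function $d_j$ up to sign, and we put $d_j=d_j^{u,w}$. For $j=i$ they give four minors of $h=\dot ug\dot w^{-1}$:
\begin{align*}
X&=\Delta_{[i],[i]}(h)=d_i^{u,w},& Y&=\Delta_{[i],s_i[i]}(h)=\pm d_i^{u,w'},\\
Y'&=\Delta_{s_i[i],[i]}(h)=\pm d_i^{\ub,w},& Z&=\Delta_{s_i[i],s_i[i]}(h)=\pm d_i^{\ub,w'}.
\end{align*}
The Desnanot--Jacobi identity reads
\begin{equation}\label{eq:DJ}
XZ-YY'=d_{i-1}d_{i+1}.
\end{equation}

The group $N(\ub)$ is generated by $N(u)$ and the root subgroup $\dot u^{-1}(1+tE_{i,i+1})\dot u$, where $E_{a,b}$ is a matrix unit. Likewise, $N'(w')$ is generated by $N'(w)$ and $\dot w^{-1}(1+tE_{i+1,i})\dot w$. Let the first root subgroup act on $N$ on the left and the second on the right. Differentiating gives commuting locally nilpotent derivations $\partial_L,\partial_R$ of $\C[N]$.

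A closed subgroup of codimension one in a unipotent group is normal, so both derivations preserve $S_{u,w}$. On this ring,
\[
\ker\partial_L=S_{\ub,w},\qquad\ker\partial_R=S_{u,w'},\qquad\ker\partial_L\cap\ker\partial_R=S_{\ub,w'}.
\]
In terms of $h$, the left action adds $t$ times row $i+1$ to row $i$, and the right action adds $t$ times column $i+1$ to column $i$. Therefore
\begin{equation}\label{eq:der}
\partial_RX=Y,\qquad\partial_LX=Y',\qquad\partial_LY=\partial_RY'=Z.
\end{equation}
Moreover $\partial_RY=\partial_LY'=0$, and both derivations kill $Z$ and the $d_j$ with $j\neq i$. Set
\[
T=S_{u,w}[\,d_j^{-1}\mid j\neq i\,],\qquad\text{so that}\qquad R_{u,w}=T[X^{-1}].
\]

\begin{lemma}\label{lem:slice}
We have $T[Y^{-1}]=R_{u,w'}[X]$ and $T[Y'^{-1}]=R_{\ub,w}[X]$. If $\ub\leq w'$, then also $T[Z^{-1}]=R_{\ub,w'}[Y,Y']$. In each case the right-hand side is a polynomial ring in the indicated variables.
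\end{lemma}
\begin{proof}
We use the slice theorem: if $\partial$ is a locally nilpotent derivation of a $\C$-algebra $P$ and $\partial s=1$, then $P$ is the polynomial ring $(\ker\partial)[s]$. Indeed, if $\partial^{m+1}\phi=0$, then $\phi-s^m\partial^m\phi/m!$ is killed by $\partial^m$, which gives generation by induction. Applying $\partial^m$ to a relation of degree $m$ shows that its leading coefficient is zero.

By \eqref{eq:der}, this applies to $\partial_R$ and $X/Y$ on $T[Y^{-1}]$, and to $\partial_L$ and $X/Y'$ on $T[Y'^{-1}]$. On $T[Z^{-1}]$, apply it first to $\partial_R$ and $Y'/Z$, and then to $\partial_L$ and $Y/Z$ on the kernel of $\partial_R$.
\end{proof}

\begin{corollary}\label{cor:theta}
There is an isomorphism $\theta:R_{u,w'}\to R_{\ub,w}$ such that $\theta(\phi)$ is the unique element of $R_{\ub,w}$ congruent to $\phi$ modulo $X$ in $T[(YY')^{-1}]$. It fixes $S_{\ub,w'}$ pointwise.
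\end{corollary}
\begin{proof}
By \eqref{eq:DJ}, $Y$ and $Y'$ are units in $T/(X)$, so inverting them does not change this quotient. By Lemma~\ref{lem:slice}, both $R_{u,w'}$ and $R_{\ub,w}$ therefore map isomorphically onto it. Both rings contain $S_{\ub,w'}$.
\end{proof}

The following observation takes care of signs when the labels are changed by $s_i$.

\begin{lemma}\label{lem:sign}
We have $\Delta^{\ub}_{s_iI}=\pm\Delta^u_I$, and the following are equivalent:
\[
\text{the sign is $+$};\qquad\quad \partial_L\Delta^u_I=0;\qquad\quad i\notin I\ \text{ or }\ i+1\in I.
\]
\end{lemma}
\begin{proof}
If $i\in I$ and $i+1\notin I$, then $\partial_L\Delta_I^u=\Delta^u_{s_iI}\neq0$. Otherwise $\partial_L\Delta_I^u=0$. Now compare with \eqref{eq:sign}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}
We use induction on the length of $w$. If $w=1$, then $N'(w)=N$ and $R_{v,w}=\C$. The graph consists of lollipops, so its seed is empty, as required.

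Otherwise, choose $i$ with $w'=s_iw<w$, and write $\{v,s_iv\}=\{u,\ub\}$ with $u<\ub$. The lifting property of the Bruhat order \cite[Proposition~2.2.7]{BB} gives $u\leq w'$, so we are in the setting of Section~\ref{sec:der}. We prove the theorem for both $(u,w)$ and $(\ub,w)$. Put $f=f_{u,w'}$.

\medskip\noindent
\textbf{Case 1: $f(i)=i$ or $f(i+1)=i+1+n$.}
Let $H$ be a graph for $(u,w')$. It has a white lollipop at $i$ or a black lollipop at $i+1$. By induction, $\Sigma_H$ is a seed for $R_{u,w'}$.

\smallskip
\emph{The pair $(u,w)$.} By \eqref{eq:right} and (P3), adding a target bridge to $H$ gives a graph $G$ for $(u,w)$. Because of the lollipop, the face $F_i$ of $H$ coincides with $F_{i-1}$ or $F_{i+1}$. So it is still a boundary face in $G$, and $\Sigma_G$ is $\Sigma_H$ together with an isolated frozen variable, equal to $\pm X$ by Lemma~\ref{lem:frozen}. The same lemma shows that $Y$ is $\pm d_{i-1}$ or $\pm d_{i+1}$, a unit of $T$. Hence $R_{u,w}=R_{u,w'}[X^{\pm1}]$ by Lemma~\ref{lem:slice}, and Lemma~\ref{lem:add}(i) applies.

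\smallskip
\emph{The pair $(\ub,w)$.} Move the lollipop across the neighboring leg, so that $i$ and $i+1$ trade places. This gives a reduced graph $G$ with permutation $s_ifs_i=f_{\ub,w}$. It has the same quiver as $H$, and each label $F$ becomes $s_iF$. Every label of $H$ omits $i$ or contains $i+1$. By Lemma~\ref{lem:sign}, $\Sigma_G=\Sigma_H$, and the variables of this seed are killed by $\partial_L$. They lie in $S_{u,w'}$, hence in $S_{\ub,w'}$. So $\Sigma_G=\theta(\Sigma_H)$, which is a seed for $R_{\ub,w}$.

\medskip\noindent
\textbf{Case 2: $f(i)\neq i$ and $f(i+1)\neq i+1+n$.}
Now $f_{\ub,w'}=fs_i$ is bounded, so $\ub\leq w'$. Let $H$ be a graph for $(\ub,w')$. Its permutation satisfies the inequalities in both \eqref{eq:left} and \eqref{eq:right}, and together these exclude lollipops at $i$ and $i+1$. Insert a white bivalent vertex on each of these two legs.

Let $H_s$ and $H_t$ be obtained from $H$ by adding a source bridge and a target bridge, respectively. Let $H_{st}$ and $H_{ts}$ be obtained by adding both, in the indicated order; see Figure~\ref{fig:bridges}. By \eqref{eq:left}, \eqref{eq:right} and (P3), these four graphs are reduced. They are graphs for $(u,w')$, $(\ub,w)$, $(u,w)$ and $(u,w)$, respectively. By induction, the theorem holds for $H$ and $H_s$.

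\begin{figure}[ht]
\centering
\tikzset{wv/.style={circle,draw,fill=white,inner sep=1.8pt},
         bv/.style={circle,draw,fill=black,inner sep=1.8pt}}
\def\legs#1{%
  \draw[gray] (-0.8,0)--(1.8,0);
  \draw (0,0)--(0,3) (1,0)--(1,3);
  \node[below] at (0,0) {\scriptsize $i$};
  \node[below] at (1,0) {\scriptsize $i+1$};
  \node[wv] at (0,2.5) {}; \node[wv] at (1,2.5) {};
  \node at (-0.5,1.2) {$p$}; \node at (1.5,1.2) {$q$};
  \node at (0.5,2.2) {$z$}; \node at (0.5,-0.95) {#1};}
\def\bridge#1#2#3{%
  \draw (0,#1)--(1,#1);
  \node[#2] at (0,#1) {}; \node[#3] at (1,#1) {};}
\begin{tikzpicture}
\begin{scope}
\legs{$H_s$}\bridge{1.7}{bv}{wv}\node at (0.5,0.85) {$y$};
\end{scope}
\begin{scope}[xshift=3.7cm]
\legs{$H_t$}\bridge{1.7}{wv}{bv}\node at (0.5,0.85) {$y'$};
\end{scope}
\begin{scope}[xshift=7.4cm]
\legs{$H_{st}$}\bridge{1.7}{bv}{wv}\bridge{0.7}{wv}{bv}
\node at (0.5,1.2) {$y$};\node at (0.5,0.33) {$x$};
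\end{scope}
\begin{scope}[xshift=11.1cm]
\legs{$H_{ts}$}\bridge{1.7}{wv}{bv}\bridge{0.7}{bv}{wv}
\node at (0.5,1.2) {$y'$};\node at (0.5,0.33) {$x$};
\end{scope}
\end{tikzpicture}
\caption{The graphs of Case 2 near the boundary, which is drawn at the bottom. Each face is marked with its function.}
\label{fig:bridges}
\end{figure}

The variables of $\Sigma_H$ lie in $S_{\ub,w'}$, so they are killed by $\partial_L$. By Lemma~\ref{lem:sign}, \emph{each face of $H$ carries the same function in all five graphs.} Let $p,z,q$ be the functions on the faces $F_{i-1},F_i,F_{i+1}$ of $H$. Let $y$, $y'$, $x$ be the functions on the face $F_i$ of $H_s$, $H_t$, $H_{st}$, respectively. Lemma~\ref{lem:frozen} gives
\[
x=\pm X,\quad y=\pm Y,\quad y'=\pm Y',\quad z=\pm Z,\quad p=\pm d_{i-1},\quad q=\pm d_{i+1}.
\]
The square face of $H_{st}$ carries $y$. Since $\partial_Ly'=0$, Lemma~\ref{lem:sign} shows that the square face of $H_{ts}$ carries $y'$. These two graphs differ by a square move, so by (P2), $y'$ is the mutation of $y$ in $H_{st}$:
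\begin{equation}\label{eq:exchange}
yy'=xz+pq.
\end{equation}

\smallskip
\emph{The pair $(\ub,w)$.} The seed $\theta(\Sigma_{H_s})$ is a seed for $R_{\ub,w}$. The map $\theta$ fixes the variables of $\Sigma_H$, and $\theta(y)=pq/y'$ by \eqref{eq:exchange}. Each of $p,q$ is frozen or equal to $1$. Hence $\Sigma_{H_t}$ is a seed with the same mutable variables as $\theta(\Sigma_{H_s})$, and their frozen variables generate the same group.

It remains to compare exchange ratios. The graphs $H_s$ and $H_t$ differ only in the colors of the endpoints of the bridge, and the only affected face that can be mutable is $z$. The bridge and the two edges above it give the arrows $y\to z\to p$ in $H_s$, and the arrows $q\to z\to y'$ in $H_t$. Their contributions to $\rho_z$ are $y/p$ and $q/y'$, and indeed $\theta(y/p)=q/y'$. By Lemma~\ref{lem:quasi}, $\Sigma_{H_t}$ is a seed for $R_{\ub,w}$.

\smallskip
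\emph{The pair $(u,w)$.} Put $\Sigma=\Sigma_{H_{st}}$. Its variables are those of $\Sigma_{H_s}$ together with $x$, so they are algebraically independent by Lemma~\ref{lem:slice}.

Freezing $y$ leaves $\Sigma_{H_s}$ together with the isolated frozen vertex $x$. By Lemmas~\ref{lem:add}(i) and~\ref{lem:slice}, $\Sigma[y^{-1}]$ is a seed for
\[
R_{u,w'}[x^{\pm1}]=T[x^{-1},y^{-1}]=R_{u,w}[y^{-1}].
\]
Freezing $z$ leaves $\Sigma_H$ together with the frozen vertex $x$ and the mutable vertex $y$, all of whose neighbors are now frozen. By Lemmas~\ref{lem:add}(ii) and~\ref{lem:slice}, $\Sigma[z^{-1}]$ is a seed for
\[
R_{\ub,w'}[x^{\pm1},y,y']=T[x^{-1},z^{-1}]=R_{u,w}[z^{-1}].
\]
Finally, $x,y,y',z$ belong to both $R_{u,w}$ and $\A(\Sigma)$, and $yy'-xz=pq$ is a unit in both rings. So $y$ and $z$ generate the unit ideal in both, and Lemma~\ref{lem:cover} shows that $\Sigma$ is a seed for $R_{u,w}$. This proves Theorem~\ref{thm:inv}, and with it Theorem~\ref{thm:main}. \qed

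\begin{example}
Take $n=5$, $k=2$, $u=1$, $i=3$, and $w=45123$ in one-line notation. Then $\Pio_{u,w}$ is the largest stratum of $\Gr(3,5)$, and we are in Case~2. As functions on $N$, we have $\Delta_{345}=1$ and
\[
x=\Delta_{123},\quad y=\Delta_{235},\quad y'=\Delta_{124},\quad z=\Delta_{245},\quad p=\Delta_{125},\quad q=\Delta_{234}.
\]
The face $z$ is mutable in $H_s$ and in $H_t$, with exchange ratios $y\Delta_{145}/p$ and $q\Delta_{145}/y'$. These agree modulo $x$ by \eqref{eq:exchange}. The last step of the proof covers $\Pio_{u,w}$ by the open sets $\{\Delta_{235}\neq0\}$ and $\{\Delta_{245}\neq0\}$.
\end{example}

\end{document}
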